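# A limit to the rate of adaptation in spatial populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an asexual population that occupies a $d$-dimensional torus, competes locally, and acquires beneficial and deleterious mutations at rate $\mu$ per individual. Martens and Hallatschek predicted that the rate of adaptation of such a population saturates as the habitat grows, at a value of order $\mu^{1/2}$ on a line and $\mu^{1/3}$ in the plane. We prove this for a spatial Moran model. In every dimension we find the rate with an error $o(\mu^{1/(d+1)})$ as $\mu\to0$, uniformly in the size of the habitat. This identifies the constant in the speed limit and the crossover from small habitats to large ones. In one dimension the answer is explicit.

## 1. Background and introduction

Two beneficial mutations that arise in different lineages of an asexual population compete, and at most one of the two clones can take over. This clonal interference makes the rate of adaptation, the long-run rate of increase of mean fitness, grow much more slowly than the supply of mutations. In a well-mixed population it does not impose a ceiling. Yu, Etheridge and Cuthbertson (2010) proved that in a Moran model of size $N$ the rate eventually exceeds $\log^{1-\delta}N$ for every $\delta>0$, provided that a positive fraction of mutations is beneficial. Kelly (2013) gave an upper bound of order $\log N/(\log\log N)^2$. Schweinsberg (2017) found sharp asymptotics in a regime where mutation and selection vanish as $N$ grows.

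Biofilms and epithelial tissues are not well mixed. A favored clone in such a population spreads at constant speed, so its size grows polynomially in time. Martens and Hallatschek (2011) argued from scaling and simulations that the rate of adaptation then has a speed limit. It should stop increasing once the habitat exceeds an interference length, and its limiting value should be proportional to $\mu^{1/2}$ in one dimension and $\mu^{1/3}$ in two. Otwinowski and Krug (2014) developed the analogy between the fitness profile and a growing crystal surface, and used it to predict the fluctuations in one dimension.

Rigorous work in space has mostly concerned a bounded number of mutations. A single favored clone is a biased voter model, for which Bramson and Griffeath (1980, 1981) proved a shape theorem. Durrett, Foo and Leder (2016) studied the time at which a second mutation succeeds. Foo, Leder and Schweinsberg (2020) found the waiting time for a fixed number of mutations in a model where clones are replaced by balls that grow deterministically. Madeira, Ortgiese and Penington (2026) proved a law of large numbers for a spatial population with deleterious mutations. As far as we know, the predicted law for the long-run rate has not been proved for a model in which invasion rates depend on the size of the fitness difference.

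We prove it here. Let $v_n$ be the rate of adaptation on a torus of side $n$. Let $q$ be the probability that a mutation is beneficial, and $\rho$ the probability that an isolated beneficial mutation survives. Put $\varepsilon=(q\rho\mu)^{1/(d+1)}$. Theorem 4.7 states that
$$
v_n=\varepsilon\,\Phi(n\varepsilon)+o(\varepsilon)\qquad\text{as }\mu\to0,\text{ uniformly in }n,
$$
where $\Phi(\ell)$ is the speed of polynuclear growth on a continuous torus of side $\ell$. The function $\Phi$ has a finite positive limit at infinity. For $d=1$ it is a constant times a ratio of Bessel functions.

The difficulty is that time tends to infinity before $\mu$ tends to zero, and that $n$ is unrestricted. The population therefore visits configurations in which the picture of steadily growing balls is false. The model is not attractive, so these cannot be removed by monotonicity. We use the strategy of Yu, Etheridge and Cuthbertson (2010). Since the centred process is ergodic, the mean fitness has the same speed as any other marker of the fitness distribution. One can thus choose a marker whose progress over a fixed time can be estimated from *every* initial configuration, by comparison with a simpler process driven by the same noise. Our markers are the local maximum and the local minimum. The main new step shows that mutations which raise the local maximum fall on wide plateaus, however rough the profile is lower down.

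Section 2 defines the model and its limit. Section 3 explains heuristically where the answer comes from and what could spoil it. Section 4 contains the main theorem and its proof, and Section 5 proves three lemmas used there.

## 2. The spatial Moran model

Fix $d\ge1$. For $n\ge3$, place one individual at each site of $\Lambda=(\mathbb Z/n\mathbb Z)^d$. Its *type* $X_t(x)\in\mathbb Z$ is its net number of beneficial mutations. Fix $q\in(0,1]$ and a nondecreasing function $r:\mathbb Z\to[0,\infty)$ such that
$$
\bar r:=\sup r<\infty,\qquad \alpha:=r(1)>\beta:=r(-1)>0. \tag{2.1}
$$
There are two mechanisms.

1. *Mutation.* At rate $\mu$ the type at each site changes, by $+1$ with probability $q$ and by $-1$ otherwise.
2. *Competition.* For each ordered pair $(y,x)$ of neighbors, $X(x)$ is replaced by $X(y)$ at rate $r(X(y)-X(x))$.

**Remark 2.1.** If type $k$ has fitness $e^{sk}$ and neighbors win contests in proportion to their fitness, then $r(k)=1/(1+e^{-sk})$. Another example is the linear rule $r(k)=1+sk^+$, truncated at any level $k\ge1$.

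**Remark 2.2.** Suppose $r(2)>r(1)$. Among neighbors of type 2, a site of type 0 jumps to type 2 at a higher rate than a site of type 1 does. So the process is not attractive.

We construct $X$ from independent Poisson processes. Each site receives $+$ *marks* at rate $q\mu$ and $-$ *marks* at rate $(1-q)\mu$, which are the mutations. Each ordered pair $(y,x)$ of neighbors receives *arrows* at rate $\bar r$, with independent labels $U$ uniform on $[0,\bar r]$. An arrow is *effective*, and replaces $X(x)$ by $X(y)$, if $U\le r(X(y)-X(x))$.

An *arrow path* moves forward in time and changes site only along arrows. It may use arrows with any label, and it may ignore arrows. The ancestral line of $(x,t)$ is an arrow path, along which the type changes only at marks. The state at $(x,t)$ is determined by the initial states, marks and arrows met by the arrow paths that end there.

The same arrows define biased voter models. The *cluster* $(\xi_t)_{t\ge u}$ of a set $A$ at time $u$ starts from $\xi_u=A$. At an arrow from $y$ to $x$:

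- if $U\le\beta$, then $x$ becomes occupied or vacant according to the state of $y$;
- if $\beta<U\le\alpha$, then $x$ becomes occupied if $y$ is occupied;
- otherwise nothing happens.

The cluster of a union is the union of the clusters. Let $\hat\xi\subset\xi$ obey the same rules, except that a site is also vacated whenever it receives a $-$ mark. An arrow with $U\le\alpha$ from a site of type at least $k$ leaves its target with type at least $k$. An arrow with $U>\beta$ never lowers a type. Hence
$$
X_u\ge k\text{ on }A\quad\Longrightarrow\quad X_t\ge k\text{ on }\hat\xi_t\text{ for all }t\ge u. \tag{2.2}
$$

On $\mathbb Z^d$, the size of a finite cluster is a time-changed random walk that steps up with probability $\alpha/(\alpha+\beta)$. The cluster of one site therefore survives with probability
$$
\rho=1-\beta/\alpha .
$$
We use the shape theorem of Bramson and Griffeath (1980, 1981). It states that there is a norm $\|\cdot\|$ on $\mathbb R^d$, with the symmetries of the lattice, such that the following holds for the cluster of the origin. For every $\eta>0$, almost surely on survival,
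$$
\{x\in\mathbb Z^d:\|x\|\le(1-\eta)t\}\subset\xi_t\subset\{x:\|x\|\le(1+\eta)t\}\quad\text{for all large }t. \tag{2.3}
$$
When $d=1$, the unit ball is the interval $[-(\alpha-\beta),\alpha-\beta]$.

We next define the limiting model, *polynuclear growth*. Let $\mathbb T_\ell=\mathbb R^d/\ell\mathbb Z^d$ for $0<\ell<\infty$, and let $\mathbb T_\infty=\mathbb R^d$. Write $|x-y|$ for the distance that $\|\cdot\|$ induces on $\mathbb T_\ell$. Order space-time by
$$
(y,u)\preceq(x,t)\quad\text{if}\quad|x-y|\le t-u .
$$
Let $\Pi$ be a Poisson process of unit intensity on $\mathbb T_\ell\times\mathbb R$. The height $H(x,t)$ is the largest size of a chain of points of $\Pi$ that have nonnegative times and precede $(x,t)$. Thus each point starts a new layer, which spreads at unit speed.

Let $h(p,p')$ be the largest size of a chain of points of $\Pi$ between $p$ and $p'$. It is superadditive, and we set
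$$
\Phi(\ell)=\lim_{t\to\infty}\frac1t\,\mathbb E\,h\big((0,0),(0,t)\big),\qquad\Phi(0)=0. \tag{2.4}
$$

## 3. A nonrigorous argument

Nothing in this section is used in the proofs. The first part is the scaling argument of Martens and Hallatschek (2011).

Successful mutations appear at rate $J=q\rho\mu$ per site. If a clone spreads at speed $c$, the volume it covers in space-time by age $t$ is of order $c^dt^{d+1}$. It therefore acquires its next successful mutation when $Jc^dt^{d+1}$ is of order one. The rate of adaptation should be the reciprocal of this time, which is of order $(Jc^d)^{1/(d+1)}$. On this scale clones look like balls, and unsuccessful mutations are invisible. This suggests polynuclear growth, with space and time measured in units of $1/\varepsilon$.

The argument assumes that neighbors differ by at most one. Occasionally a mutation falls near the edge of a clone, and two steps of the profile merge into a cliff. In one dimension a cliff of height $k$ moves at speed $r(k)-r(-k)$. It can overtake single steps and absorb them, and on a steep enough slope it grows. A large habitat always contains cliffs somewhere, and one must show that they do not raise the speed.

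We do not try to show that cliffs are rare in equilibrium. We look only at the levels above the current local maximum. A given level sweeps past a given site essentially once, so the site is near the edge of that level for only a small fraction of the time. A mutation that creates a new level is therefore likely to fall well inside a plateau. The plateau expands at least as fast as the new clone, so the clone never sees a drop of more than one. Cliffs lower down should then have no effect on the progress of the maximum.

## 4. The centred process and its speed

Let $m(X)$ be the average of $X$ over $\Lambda$.

**Proposition 4.1.** *The centred process $X_t-m(X_t)$ is ergodic. There is a constant $v_n=v_n(\mu)$ such that, from any initial configuration, almost surely*
$$
\lim_{t\to\infty}\frac{\min X_t}t=\lim_{t\to\infty}\frac{m(X_t)}t=\lim_{t\to\infty}\frac{\max X_t}t=v_n .
$$
*Moreover $|v_n|\le\mu n^d$.*

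*Proof.* At an integer time, choose a spanning tree rooted at a site of maximal type. Consider the following event in the next unit of time. There are no marks, and the only arrows are one along each edge of the tree. These point away from the root, occur in order of distance from it, and have labels at most $\alpha$.

This event has probability bounded below, and it makes $X$ constant. The integer times at which $X$ is constant therefore divide the process into i.i.d. cycles, up to adding a constant, and the cycle lengths have exponential tails. During a cycle no type moves from the initial value by more than the number of marks in that cycle, which has finite mean. The assertions follow from the renewal theorem and the law of large numbers. $\square$

**Remark 4.2.** Some bound independent of $n$ is easy to obtain. Start from $X_0\equiv0$, and bound $e^{\theta X_t(x)}$ by a sum over all arrow paths that end at $(x,t)$. Taking expectations gives, for every $\theta>0$,
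$$
\theta v_n\le2d\bar r+\mu\big(qe^\theta+(1-q)e^{-\theta}-1\big).
$$
In particular, if $q<1/2$ and $\mu(\sqrt{1-q}-\sqrt q)^2>2d\bar r$, then no habitat is large enough for fitness to increase. For small $\mu$ this bound is only of order $1/\log(1/\mu)$.

We now fix the scaling used in the proofs. Let $\varepsilon=(q\rho\mu)^{1/(d+1)}$, and consider a sequence of parameters with $\mu\to0$ and $n\varepsilon\to\ell\in(0,\infty]$. If $\ell<\infty$, we replace $\varepsilon$ by $\ell/n$, which changes it by a factor tending to one. **From now on, space and time are both multiplied by $\varepsilon$.** The speed of $X$ becomes $v_n/\varepsilon$. The intensity of $+$ marks per unit volume and time tends to $1/\rho$, and that of $-$ marks is bounded.

Let $D(x,a)$ be the set of sites within distance $a$ of $x$, which is empty if $a<0$. When $\ell=\infty$, we identify bounded regions of the torus with regions of $\mathbb R^d$. Put $w=\sqrt\varepsilon$. *With high probability* means with probability tending to one along the sequence, uniformly in $X_0$.

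Call an arrow path over a time interval of length $t$ *long* if it makes more than $4ed\bar rt/\varepsilon$ jumps. A path that is not long stays within distance $\kappa t$ of its endpoints, for a constant $\kappa\ge1$. The expected number of paths with $k$ jumps that start at a given site, or that end there, is $(2d\bar rt/\varepsilon)^k/k!$. Hence
$$
\mathbb E\,\#\{\text{long paths starting or ending at a given site}\}\le2^{\,2-4ed\bar rt/\varepsilon}. \tag{4.1}
$$
For $t\ge w$ this is smaller than any power of $\varepsilon$.

The theorem rests on three lemmas and a proposition. The first lemma describes polynuclear growth over long times, and the second is the form of the shape theorem that we need. The third says that a site spends little time near the edge of a level. The proposition compares $X$ with $H$ over a bounded time.

**Lemma 4.3.** *Let $0<\ell\le\infty$. Then $0<\Phi(\ell)<\infty$. Put*
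$$
H_T^+=\sup_{|x|\le T}H(x,T+1),\qquad H_T^-=\inf_{|x|\le T}H(x,T-1).
$$
*For every $A>0$, $\mathbb E\exp(\pm AH_T^\pm/T)\to e^{\pm A\Phi(\ell)}$ as $T\to\infty$. If $d=1$ and $\ell<\infty$, then*
$$
\Phi(\ell)=\sqrt{2c}\;\frac{I_1(\ell\sqrt{2/c})}{I_0(\ell\sqrt{2/c})},\qquad c=\alpha-\beta,
$$
*where $I_0$ and $I_1$ are modified Bessel functions.*

**Lemma 4.4.** *Fix $T,a,\eta>0$, and start clusters at time $0$. The following hold with high probability.*

*(a) The cluster of $D(x,a)$ satisfies $D(x,a+t-\eta)\subset\xi_t\subset D(x,a+t+\eta)$ for all $t\le T$.*

*(b) The cluster of $x$ satisfies $\xi_t\sub D(x,t+\eta)$ for all $t\le T$. Either $\xi_w=\emptyset$, or $\xi_t\supset D(x,t-\eta)$ for all $t\le T$.*

*(c) The cluster of $\Lambda\setminus\{x\}$ is all of $\Lambda$ at time $w$.*

*In (b), moreover, $\mathbb P(\xi_w\ne\emptyset)\to\rho$.*

Given $K\in\mathbb N$ and $\delta\in(0,1)$, call $x$ *exposed* at time $t$ if, for some $k\in\{0,\dots,K\}$,
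$$
X_t(x)\ge k\quad\text{but}\quad\min_{D(x,\delta)}X_t<k .
$$

**Lemma 4.5.** *For each $T$ there is a constant $C$, independent of $K$ and $\delta$, such that uniformly in $x$ and $X_0$,*
$$
\int_0^T\mathbb P(x\text{ is exposed at time }t)\,dt\le C(K+1)\delta+o(1).
$$
*This remains true if the marks outside any given set of sites are suppressed.*

**Proposition 4.6.** *Fix $R>T>\eta>0$, and suppress the marks outside $D(0,R)$. The marks and arrows can be coupled with $\Pi$ so that, with high probability, for all $x\in D(0,R-T)$:*

*(a) if $X_0\ge0$ everywhere, then $X_T(x)\ge H(x,T-\eta)$;*

*(b) if $X_0\le0$ everywhere, then $X_T(x)\le H(x,T+\eta)$.*

Part (b) places no lower bound on $X_0$, so the initial profile may have cliffs of any height.

**Theorem 4.7.** *Assume (2.1) and $q>0$, and let $\varepsilon=(q\rho\mu)^{1/(d+1)}$. The function $\Phi$ is continuous on $[0,\infty]$, and*
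$$
\lim_{\mu\to0}\ \sup_{n\ge3}\Big|\frac{v_n(\mu)}\varepsilon-\Phi(n\varepsilon)\Big|=0 .
$$
*In particular, if $\mu\to0$ and $n\mu^{1/(d+1)}\to\infty$, at any rate, then*
$$
v_n(\mu)\sim\Phi(\infty)\,(q\rho\mu)^{1/(d+1)},\qquad0<\Phi(\infty)<\infty .
$$
*If $d=1$, then uniformly in $n$,*
$$
v_n(\mu)=(\alpha-\beta)\sqrt{\frac{2q\mu}\alpha}\;\frac{I_1(z)}{I_0(z)}+o(\sqrt\mu),\qquad z=n\sqrt{\frac{2q\mu}\alpha}.
$$

*Proof.* We first show that $v_n/\varepsilon\to\Phi(\ell)$ when $n\varepsilon\to\ell\in(0,\infty]$. Fix $T\ge2$ and $\theta>0$. Put $Q=D(0,T)$ and $Q^+=D(0,(1+\kappa)T)$. For small $\varepsilon$, the set $Q^+$ is covered by $C_0$ lattice translates of $Q$, where $C_0$ does not depend on $T$.

Consider one time step of length $T$ from an arbitrary $X_0$, and let $M=\max_{Q^+}X_0$. Let $S$ be the set of $x\in Q$ whose ancestral line over $[0,T]$ is not long, and put
$$
G=\max_{x\in S}X_T(x)-M .
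$$
These lines stay in $Q^+$. So $G\le\mathcal N$, where $\mathcal N$ is the number of marks in $Q^+\times[0,T]$, a Poisson variable with bounded mean.

By (4.1), with high probability no long path ends in $Q$. On that event, $X_T$ is unchanged on $Q$ if we suppress the marks outside $Q^+$ and replace $X_0$ by $\min(X_0,M)$. Proposition 4.6(b) with $\eta=1$ then gives $G\le H_T^+$ with high probability. By the Cauchy–Schwarz inequality, uniformly in $X_0$,
$$
\mathbb E e^{\theta G}\le\mathbb Ee^{\theta H_T^+}+\big(\mathbb Ee^{2\theta\mathcal N}\big)^{1/2}\,\mathbb P(G>H_T^+)^{1/2}=\mathbb Ee^{\theta H_T^+}+o(1). \tag{4.2}
$$
To include the sites outside $S$, write $\mathcal N(\gamma)$ for the number of marks on a path $\gamma$. Then
$$
\exp\Big(\theta\max_QX_T\Big)\le e^{\theta M}e^{\theta G}+\sum_{\gamma\text{ long},\ \gamma_T\in Q}e^{\theta X_0(\gamma_0)}e^{\theta\mathcal N(\gamma)}. \tag{4.3}
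$$
Given the arrows, each $\mathcal N(\gamma)$ is Poisson with mean $\mu T/\varepsilon\to0$. By (4.1), the expected number of terms in the sum tends to zero.

Now start from $X_0\equiv0$, so that the law of $X_t$ is translation invariant. Our marker is
$$
W_j=\mathbb E\exp\Big(\theta\max_QX_{jT}\Big).
$$
Apply (4.2) and (4.3) to the step from $jT$ to $(j+1)T$, whose marks and arrows are independent of $X_{jT}$. We have $\mathbb Ee^{\theta M}\le C_0W_j$, and $\mathbb Ee^{\theta X_{jT}(y)}\le W_j$ for every $y$. Therefore
$$
W_{j+1}\le\big(C_0\,\mathbb Ee^{\theta H_T^+}+o(1)\big)W_j ,
$$
where the error does not depend on $j$. By Proposition 4.1, $\max_QX_{jT}/j\to Tv_n/\varepsilon$ almost surely. Markov's inequality, with $j\to\infty$, gives
$$
\frac{v_n}\varepsilon\le\frac1{\theta T}\log\big(C_0\,\mathbb Ee^{\theta H_T^+}+o(1)\big).
$$
Take $\theta=A/T$. Let $\mu\to0$ and then $T\to\infty$. Lemma 4.3 yields
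$$
\limsup\frac{v_n}\varepsilon\le\Phi(\ell)+\frac{\log C_0}A ,
$$
and $A$ is arbitrary.

For the lower bound, use the marker $\mathbb E\exp(-\theta\min_QX_{jT})$. Put $M'=\min_{Q^+}X_0$ and $G'=\min_SX_T-M'$. Then $G'\ge-\mathcal N$. Proposition 4.6(a), applied with $\max(X_0,M')$, gives $G'\ge H_T^-$ with high probability. The same recursion now gives
$$
-\frac{v_n}\varepsilon\le\frac1{\theta T}\log\big(C_0\,\mathbb Ee^{-\theta H_T^-}+o(1)\big).
$$
Hence $\liminf v_n/\varepsilon\ge\Phi(\ell)$.

If $n\varepsilon\to0$, then $|v_n|/\varepsilon\le(n\varepsilon)^d/(q\rho)\to0=\Phi(0)$. Thus $v_n/\varepsilon\to\Phi(\ell)$ along every sequence with $\mu\to0$ and $n\varepsilon\to\ell\in[0,\infty]$.

Suppose that $\ell_k\to\ell$. We can choose $\mu_k\to0$ and $n_k$ so that $n_k\varepsilon_k\to\ell$ and $v_{n_k}/\varepsilon_k-\Phi(\ell_k)\to0$. It follows that $\Phi(\ell_k)\to\Phi(\ell)$, so $\Phi$ is continuous. Uniformity in $n$ follows from the compactness of $[0,\infty]$. For $d=1$, substitute $\rho=(\alpha-\beta)/\alpha$ in Lemma 4.3. $\square$

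**Remark 4.8.** The leading term depends on $r$ only through $r(1)$ and $r(-1)$. Also, if $X_0\equiv0$, both parts of Proposition 4.6 apply, and $X_T(0)$ converges in law to $H(0,T)$. For $d=1$ and $\ell=\infty$, the latter has GOE Tracy–Widom fluctuations of order $T^{1/3}$ [Prähofer and Spohn (2000)]. This confirms the prediction of Otwinowski and Krug (2014) in the iterated limit $\mu\to0$, $T\to\infty$. We make no claim about fluctuations at fixed $\mu$, or about unbounded $r$.

It remains to prove the proposition. We first arrange that the finitely many marks are in general position. We then show that deleterious mutations leave no lasting trace, which gives (a). For (b), we show that each new high level is surrounded by the level just below it.

*Proof of Proposition 4.6.* Only marks in $D(0,R)\times[0,T]$ matter, and their number is Poisson with bounded mean. For a $+$ mark $(x_i,t_i)$, let $\xi^i$ be the cluster of $x_i$ at time $t_i$. Call the mark *successful* if $\xi^i_{t_i+w}\ne\emptyset$.

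With high probability, the times of the marks are more than $w$ apart. Given such marks, successes depend on arrows in disjoint time intervals. They are therefore independent, with probability tending to $\rho$. Move each mark to a uniform point of its lattice cell. The successful marks then converge in total variation to a unit Poisson process on $\{|x|\le R\}\times[0,T]$. We couple them with $\Pi$ so that the two agree there with high probability. The displacements are $O(\varepsilon)$, and will be absorbed by the margins below.

*Step 1: a good event.* Fix $K$ and $\delta$. Let $\zeta^i$ be the cluster of $D(x_i,\delta)$ at time $t_i$. Choose $\lambda\to0$ so slowly that $\lambda\ge2\kappa w$ and that Lemma 4.4 still holds with $a=\delta$ and tolerance $\lambda$ in place of $\eta$. Consider the following conditions.

- **(G1)** There are at most $K$ marks. Their times differ from each other, and from $0$ and $T$, by more than $10\lambda$. For any two marks $(x,t)$ and $(x',t')$ with $t<t'$, the number $|x'-x|-(t'-t)$ differs from both $0$ and $\delta$ by more than $10\lambda$.
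- **(G2)** Each $\zeta^i$ and $\xi^i$ satisfies Lemma 4.4(a) and (b), respectively, with tolerance $\lambda$. For each $-$ mark $(z,u)$, Lemma 4.4(c) holds from $(z,u)$, and no long path over $[u,u+w]$ starts or ends in $D(z,\lambda)$.
- **(G3)** No $+$ mark falls on a site that is exposed immediately beforehand.

Given that there are at most $K$ marks, (G1) fails with probability $O(K^2\lambda)$. The marks are independent of the arrows, so (G2) then holds with high probability, by Lemma 4.4 and (4.1). The expected number of marks that violate (G3) is
$$
\sum_{x\in D(0,R)}\frac{q\mu}\varepsilon\int_0^T\mathbb P(x\text{ is exposed at time }t)\,dt\le C'(K+1)\delta+o(1),
$$
by Lemma 4.5. We can make the limiting probability of any failure as small as we wish, by taking $K$ large and then $\delta$ small. It therefore suffices to prove (a) and (b) under (G1)–(G3), for small $\varepsilon$.

*Step 2: deleterious mutations.* The *zone* of a $-$ mark $(z,u)$ is $D(z,\kappa w)\times[u,u+w]$. By (G1), each zone ends before the next mark and before time $T$. Let $\xi$ be one of the $\xi^i$, one of the $\zeta^i$, or the cluster of $\Lambda$ at time $0$. We claim that
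$$
\hat\xi\text{ and }\xi\text{ agree outside the zones.} \tag{4.4}
$$

Suppose that they agree just before a $-$ mark $(z,u)$. If $z\notin\xi_u$, the mark changes nothing. If $z\in\xi_u$, then $D(z,\lambda)\subset\xi_u$. This is trivial for the cluster of $\Lambda$. For $\xi^i$, the mark $i$ must be successful, and $|z-x_i|\le u-t_i+\lambda$ by (G2). Then (G1) improves this to $|z-x_i|<u-t_i-10\lambda$, and the inner bound in (G2) applies. The argument for $\zeta^i$ is the same, with $\delta$ added to the radius.

During $[u,u+w]$, the two processes can differ only at sites reached by arrow paths from $(z,u)$. These lie in $D(z,\kappa w)$. On this set $\hat\xi$ agrees with the cluster of $\Lambda\setminus\{z\}$ at time $u$, because the paths that end there start in $D(z,2\kappa w)\subset D(z,\lambda)$. That cluster is full at time $u+w$. So $\hat\xi_{u+w}=\xi_{u+w}$, and (4.4) follows by induction.

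*Step 3: proof of (a).* By (2.2) and (4.4), $X\ge0$ outside the zones. Let
$$
(x_1,t_1)\preceq\dots\preceq(x_k,t_k)\preceq(x,T-\eta)
$$
be a chain of successful marks. Then $X_{t_1}(x_1)\ge1$. By (G1), (G2) and (4.4),
$$
x_{j+1}\in\xi^j_{t_{j+1}}=\hat\xi^j_{t_{j+1}} .
$$
So (2.2) gives $X_{t_j}(x_j)\ge j$ by induction. Since $\eta>2\lambda$, we also have $x\in\hat\xi^k_T$, and hence $X_T(x)\ge k$. All points of $\Pi$ that contribute to $H(x,T-\eta)$ lie within distance $R$ of the origin. This proves (a).

*Step 4: high clusters are surrounded by plateaus.* Now assume that $X_0\le0$, so that $X\le K$ throughout. Let $k_i=X_{t_i}(x_i)$ be the type created by the $+$ mark $i$. Call the mark *high* if $k_i\ge1$. We claim that, for every high mark and all $t\in[t_i,T]$,
$$
X_t(y)\ge k_i-1\quad\text{if $y$ is in $\xi^i_t$ or is a neighbor of a site in $\xi^i_t$.} \tag{4.5}
$$

By (G3), $X_{t_i}\ge k_i-1$ on $D(x_i,\delta)$. Any $y$ as in (4.5) satisfies
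$$
|y-x_i|\le t-t_i+2\lambda\le\delta+t-t_i-\lambda ,
$$
so $y\in\zeta^i_t$. If $(y,t)$ is outside the zones, (4.5) follows from (2.2) and (4.4).

Suppose instead that $(y,t)$ is in the zone of a mark $(z,u)$. Then $u>t_i$, the mark $i$ is successful, and $|z-x_i|\le u-t_i+3\lambda$. As in Step 2, (G1) implies
$$
D(z,\lambda)\subset\xi^i_{u-}=\hat\xi^i_{u-} .
$$
On this ball we therefore have $X_{u-}\ge k_i$ and $X_u\ge k_i-1$. The ancestral line of $(y,t)$ is in the ball at time $u$ and meets no later mark. This proves (4.5).

*Step 5: positive types lie in high clusters.* Call a high mark $i$ a *witness* for $x$ at time $t$ if $x\in\xi_t^i$ and $k_i\ge X_t(x)$. We claim that every site of positive type has a witness at all times $t\le T$.

This is vacuous at time $0$, and we check that each event preserves it. A $+$ mark that creates a positive type is its own witness. A $-$ mark only lowers a type. Consider an arrow from $y$ to $x$ with label $U$, and let $a=X(y)$ and $b=X(x)$ be the types just before it.

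Suppose that $U\le\beta$. Then $x$ copies $y$ in every cluster. If $b\ge1$, then (4.5), applied to the witness of $x$, gives $a\ge b-1$. So $r(a-b)\ge\beta\ge U$, and the arrow is effective. Consequently the new type of $x$ is either nonpositive or equal to $a$. If it is positive, $x$ inherits the witness of $y$.

Suppose that $U>\beta$. Then $x$ leaves no cluster, so we need only consider the case in which its type increases to $a\ge1$. By (4.5), applied to the witness $i$ of $y$, we have $b\ge a-1$. Thus $a-b=1$. Since the arrow is effective, $U\le r(1)=\alpha$. Hence $x$ joins $\xi^i$, and $i$ is a witness for $x$.

*Step 6: proof of (b).* We show by induction on time that every successful high mark $i$ ends a chain of at least $k_i$ successful marks. This is clear if $k_i=1$. If $k_i\ge2$, then just before $t_i$ the site $x_i$ has a witness $j$, with $k_j\ge k_i-1$. The cluster $\xi^j$ is still alive, so $j$ is successful and $|x_i-x_j|\le t_i-t_j+\lambda$. By (G1), $(x_j,t_j)\preceq(x_i,t_i)$ with a margin of $10\lambda$. This completes the induction.

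Finally, suppose that $X_T(x)\ge1$. Its witness $j$ is successful, and $|x-x_j|\le T-t_j+\lambda$. Therefore $X_T(x)\le k_j\le H(x,T+\eta)$. $\square$

## 5. Proofs of the supporting lemmas

The first proof uses standard arguments for chains in a Poisson process, which go back to Kingman (1973); see also Bollobás and Brightwell (1991). The stationary law used for $d=1$ is known from the physics of crystal growth [Bennett et al. (1981), Goldenfeld (1984)].

*Proof of Lemma 4.3.* Let $b_0$ be the volume of the unit ball of $\|\cdot\|$. The expected number of chains of $k$ points with nonnegative times that precede $(0,t)$ is at most
$$
\int_{s_1+\dots+s_k\le t}\prod_{i=1}^kb_0s_i^d\,ds=\frac{(b_0\,d!)^k\,t^{(d+1)k}}{((d+1)k)!},
$$
where the integral is over positive $s_i$. Hence
$$
\mathbb P(H(0,t)\ge k)\le(Ct/k)^{(d+1)k}. \tag{5.1}
$$
This shows that $\Phi(\ell)<\infty$. By superadditivity, the limit in (2.4) is also a supremum, so it is positive. The subadditive ergodic theorem gives $h((0,0),(0,t))/t\to\Phi(\ell)$ in probability, and $H(0,t)\ge h((0,0),(0,t))$.

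For an upper bound, fix $\sigma>0$ and $y\in\mathbb R^d$ with $\|y\|\le1$, and project $ty$ to $\mathbb T_\ell$. The same theorem, applied along a ray, shows that $h((ty,-\sigma t),(0,t))/t$ converges in probability and in mean to a constant $g(y)$.

Concatenate chains from $(0,-(1+2\sigma)t)$ to $(ty,-\sigma t)$ with chains from there to $(0,t)$. The two maximal sizes have the same law, since the norm is symmetric. Thus $g(y)\le(1+\sigma)\Phi(\ell)$. Every chain counted by $H(0,t)$ follows $(ty,-\sigma t)$ for some $y$ in a fixed finite $\sigma$-net of the unit ball. Letting $\sigma\to0$, we obtain $H(0,t)/t\to\Phi(\ell)$ in probability.

If $|x-x'|\le\sigma T$, then
$$
H(x',T-1-\sigma T)\le H(x,T-1)\le H(x,T+1)\le H(x',T+1+\sigma T).
$$
The ball $\{|x|\le T\}$ has a $\sigma T$-net of size bounded independently of $T$. It follows that $H_T^\pm/T\to\Phi(\ell)$ in probability. We have $H_T^-\ge0$ and $H_T^+\le H(0,2T+1)$. By (5.1), every exponential moment of $H_T^+/T$ is bounded for large $T$. This gives the stated limits.

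Now let $d=1$ and $\ell<\infty$. The profile consists of $j$ up-steps moving left and $j$ down-steps moving right, all at speed $c$. Pairs are created at the points of $\Pi$, and opposite steps annihilate when they meet. Put $b=(2c)^{-1/2}$. Give unordered configurations with $j$ pairs the density $b^{2j}$ with respect to Lebesgue measure.

Free motion preserves this density. A configuration with $j$ pairs loses mass $\ell b^{2j}$ per unit time by creation, and gains $2c\ell b^{2j+2}$ by annihilation. At the boundary where a new pair separates, the flux $2cb^{2j+2}$ is supplied by creation at rate $b^{2j}$. Both balances hold because $2cb^2=1$, so the measure is stationary.

Its total mass is $\sum_j(b\ell)^{2j}/(j!)^2=I_0(2b\ell)$. After normalization, the mean of $j$ is $b\ell\,I_1(2b\ell)/I_0(2b\ell)$. The average height increases at rate $2cj/\ell$. Polynuclear growth is monotone and commutes with adding constants, so its speed does not depend on the initial profile. The ergodic theorem now gives the formula. $\square$

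*Proof of Lemma 4.4.* We first work on $\varepsilon\mathbb Z^d$. Since $w/\varepsilon\to\infty$, we have $\mathbb P(\xi_w\ne\emptyset)\to\rho$. The probability of being alive at time $w$ and dying later tends to zero. Part (b) follows from (2.3) for $t\ge w$, and from (4.1) for $t\le w$.

In (c), the number of vacant sites is a time-changed random walk with negative drift. In the original units, the vacant set therefore dies out in a finite time and within a finite region. This proves (c).

For (a), we may assume that $\eta<a$. Put $a'=a+\eta/3$. By (b), the cluster of $x$ contains $D(x,a)$ at time $a'$ with probability tending to $\rho$. Independently of this event, start a cluster from $D(x,a)$ at time $a'$. If the first event occurs and the new cluster violates the outer bound in (a), then the cluster of $x$ violates the outer bound in (b) with tolerance $2\eta/3$, on the time interval $[0,a'+T]$. This has probability $o(1)$. By independence, so does the violation of the outer bound in (a).

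For the inner bound, take $a'=a-\eta/3$. With probability tending to $\rho$, the cluster of $x$ at time $a'$ is nonempty and contained in $D(x,a)$. The same argument applies, using the inner bound in (b).

These conclusions transfer to the torus as long as the outer balls do not wrap around it. This proves (c) and the limit of $\mathbb P(\xi_w\ne\emptyset)$ in all cases, and proves the whole lemma when $\ell=\infty$.

Let $\ell<\infty$. Choose $\Delta>0$ so small that balls of radius $2\Delta$ do not wrap around. Then choose $\sigma\le\min(a,\Delta)/4$ with $4\sigma(T/\Delta+2)<\eta$. Take a $\sigma$-net of the torus that consists of a bounded number of sites $z$. With high probability, every ball $D(z,2\sigma)$, started at any time $j\Delta\le T$, satisfies (a) for a time $\Delta$ with tolerance $\sigma$.

Suppose that $D(x,b)\subset\xi_{j\Delta}\subset D(x,b')$, where $b\ge3\sigma$. We claim that, for $0\le t\le\Delta$,
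$$
D(x,b+t-4\sigma)\subset\xi_{j\Delta+t}\subset D(x,b'+t+4\sigma).
$$
For the outer bound, cover $D(x,b')$ by net balls with $|z-x|\le b'+\sigma$, and take the union of their clusters. For the inner bound, let $|y-x|\le b+t-4\sigma$. A geodesic from $x$ to $y$ contains a point within $b-3\sigma$ of $x$ and within $t$ of $y$. Take $z$ within $\sigma$ of this point. Then $D(z,2\sigma)\subset D(x,b)$, and the cluster of this ball contains $y$ after time $t$.

Iterating the claim proves (a). For (b), use the result on $\varepsilon\mathbb Z^d$ with tolerance $\sigma$ during $[0,\Delta]$, and then iterate in the same way. $\square$

*Proof of Lemma 4.5.* Fix $k$ and $x$, and define
$$
f(t)=\mathbb P\Big(\min_{D(x,\delta)}X_t\ge k\Big),\qquad g(t)=\mathbb P\Big(X_t(x)\ge k,\ \min_{D(x,\delta)}X_t<k\Big).
$$
Start clusters from $D(x,\delta)$ and from $x$ at time $t$. By Lemma 4.4, they contain $D(x,\delta)$ at time $t+2\delta$ with probabilities at least $1-o(1)$ and $\rho-o(1)$, respectively.

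By (4.1), with high probability the arrow paths over $[t,t+2\delta]$ that end in $D(x,\delta)$ stay in $D(x,(1+2\kappa)\delta)$. The probability of a mark in this space-time region is at most $C\delta^{d+1}$. Outside these exceptional events, $\hat\xi$ and $\xi$ agree on $D(x,\delta)$ at time $t+2\delta$, for both clusters.

All these events concern only marks and arrows after time $t$. By (2.2) and the Markov property,
$$
f(t+2\delta)\ge f(t)+\rho\,g(t)-C\delta^{d+1}-o(1),
$$
uniformly in $t$, $x$, $k$ and $X_0$. Integrate over $[0,T]$. Since $0\le f\le1$, the integral of $f(t+2\delta)-f(t)$ is at most $2\delta$. Therefore
$$
\rho\int_0^Tg(t)\,dt\le2\delta+CT\delta^{d+1}+o(1).
$$
Summing over $k=0,\dots,K$ proves the lemma. Suppressing marks affects none of these estimates. $\square$
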